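\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{fact}[proposition]{Fact}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\bK}{\mathbb K}
\newcommand{\bN}{\mathbb N}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bS}{\mathbb S}
\newcommand{\bE}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fa}{\mathfrak a}
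\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fv}{\mathfrak v}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\one}{\mathbf 1}
\newcommand{\Lhp}{(\!(}
\newcommand{\Rhp}{)\!)}
\DeclareMathOperator{\Supp}{Supp}

\title[Truncations and markings]{Truncations in families of generalized power series and the marking of segments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cF$ be a family of generalized power series over a Hahn--Higman--Ribenboim ring, closed under truncations and derivatives. We give a short proof of Freni's theorem that the closure of $\cF$ under ring operations and substitutions, with or without implicit functions, is truncation closed.

One formula handles both substitutions and implicit functions. A truncation of the output is an integer combination of Taylor coefficients of the same operation, applied to inputs whose segments are marked by new variables.

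Freni's hypotheses offer two alternatives. We prove the theorem under the first, which covers natural exponents and every ring of exponents. Under the second we show that it is false as stated, and we prove a corrected form.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation and background}

Call a partially ordered set \emph{Noetherian} if it has neither infinite antichains nor infinite strictly increasing sequences. The series $f=\sum f_\fm\fm$ with coefficients in a ring $\bK$ and Noetherian support in an ordered cancellative monoid $\fM$ form a ring $\bK\Lhp\fM\Rhp$. For $S\subseteq\fM$ put $f|S=\sum_{\fm\in S}f_\fm\fm$. This is a \emph{segment} of $f$ if $S$ is a segment (an order-convex set), and a \emph{truncation} of $f$ if $S$ is a final segment (an upward closed set). Two questions arise about a set of series that is closed under truncations.
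\begin{enumerate}[label=(Q\arabic*)]
\item Does it stay so when we close it under given power series?
\item Does it stay so when we adjoin solutions of equations?
\end{enumerate}

In Hahn fields, (Q2) was answered for real closures by Mourgues and Ressayre \cite{MR}, who credit Delon, and for henselizations by Fornasiero \cite{Fo} and van den Dries \cite{vdD}. The last paper also answers (Q1) for ordinary power series. Certain series with real exponents are treated by Rolin, Servi and Speissegger \cite{RSS}.

The main theorem of Freni \cite[Thm.~B]{Fr} addresses both questions for partially ordered monomials and general exponents. Its proof starts with natural exponents, where implicit functions are reached through compositional inverses, Lagrange inversion and a transfinite induction on supports. It passes to general exponents by translating between languages of series and closing under blow-ups.

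The proof below needs none of these steps. To see the idea, let $\fb<\fa^n<1$ for all $n\ge1$. The truncation $e^{\fa}(1+\fb)$ of $e^{\fa+\fb}$ is the sum of the coefficients of $z^0$ and $z^1$ in $e^{\fa+z\fb}$. We show that every truncation of a composite or of an implicit function arises in such a way (Proposition~\ref{prop:marking}). After that, the chain rule is all that is needed.

Several ingredients are borrowed. The use of finite segmentations of products and words is Freni's \cite[\S2.1]{Fr}, extending \cite[Lem.~3.3]{MR}, and we also follow him in considering the elements whose truncations all lie in a given ring. Changing one letter at a time in Lemma~\ref{lem:count} is in the spirit of the Myhill--Nerode theorem of \cite{EHR}. Marking variables and sums over trees are standard in enumeration \cite{FS}; for implicit functions of Noetherian series see \cite{vdH}. What is added here is the counting identity \eqref{eq:count} and its use in Proposition~\ref{prop:marking}. No result of \cite{Fr} is assumed.

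\subsection{Setting and Main Results}

We work in the setting of \cite[\S2.7]{Fr}.
\begin{enumerate}[label=(H\arabic*)]
\item $R$ is a partially ordered commutative ring with $1>0$. It has no additive torsion and no positive zero divisors, and it is closed under $\lambda\mapsto\binom{\lambda}{n}$. The exponents form a subsemiring $\Lambda\supseteq R^{\ge0}$ with $R=\Lambda-\Lambda$. The monoid $\fM$ is a cancellative ordered $\Lambda$-module, written multiplicatively, with $\fM^{\le\fm}=\fm\fM^{\le1}$ for all $\fm$. For $\fm<1$ the map $\lambda\mapsto\fm^\lambda$ is injective.
\item $\bK\neq0$ is a commutative $R$-algebra, and $\bK^\bullet$ is a multiplicative monoid of non-zero-divisors of $\bK$ with a $\Lambda$-module structure $k\mapsto k^\lambda$. Moreover
\[
\text{(a)}\ \ \Lambda^{\neq0}\subseteq1+\Lambda
\qquad\text{or}\qquad
\text{(b)}\ \ \bK^\bullet\text{ consists of units of }\bK.
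\]
\end{enumerate}
Alternative (a) holds if $\Lambda=\bN$ or if $\Lambda$ is a ring.

Fix an infinite set $\Var$ of variables. For a finite tuple $x$ of variables, put $\fm x^\alpha\le\fn x^\beta$ when $\fm\le\fn$ and $\alpha\ge\beta$ componentwise. Let $\fN$ be the union of the monoids $\fM\times x^\Lambda$, and $\bS$ the union of the rings $\bK\Lhp\fM\times x^\Lambda\Rhp$. Write $f\prec1$ if $\Supp f<1$. A variable is \emph{classical} in $f$ if all its exponents in $f$ lie in $\bN$. A series is \emph{powerable} if it has the form $\fn(k+\varepsilon)$ with $\fn\in\fN$, $k\in\bK^\bullet$ and $\varepsilon\prec1$. Its powers are
\[
\big(\fn(k+\varepsilon)\big)^\lambda=\fn^\lambda\sum_{n\in\bN}\binom{\lambda}{n}k^{\lambda-n}\varepsilon^n\qquad(\lambda\in\Lambda).
\]
Under (a) this makes sense because $\binom{\lambda}{n}=0$ whenever $\lambda-n\notin\Lambda$. We consider the following operations on $\bS$.
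\begin{itemize}
\item \emph{Substitution} forms $f(g)=\sum f_{\fm,\alpha}\fm g^\alpha$ from $f=\sum f_{\fm,\alpha}\fm x^\alpha$ and an \emph{allowed} tuple $g$. This means that each $g_i\prec1$, and that $g_i$ is powerable unless $x_i$ is classical in $f$. The choice $g_i=x_i$ is always allowed.
\item \emph{Implicit functions.} Call $f(x,y)\prec1$ \emph{regular} in the variable $y$ if $y$ is classical in $f$ and the coefficient of the monomial $y$ is a unit of $\bK$. The operation forms the \emph{root} of $f$, the unique $g(x)\prec1$ with $f(x,g)=0$.
\item \emph{Monomial division} passes from $\fm f$ to $f$, where $\fm\in\fN$ and $f\in\bS$.
\item The \emph{renormalized Hasse--Schmidt derivative} $x^n\HS^n$ multiplies the coefficient of $\fm x^\alpha$ by $\binom{\alpha}{n}=\prod_i\binom{\alpha_i}{n_i}$.
\end{itemize}

We letter the two theorems as in \cite{Fr}. The first concerns Hahn fields. The applications to o-minimal fields in \cite[\S\S3--5]{Fr}, which we do not revisit, use the formal theory only through this case.

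\begin{thmA}\label{thm:A}
Let $\bK$ be an ordered field, $\Lambda$ a subfield acting by powers on $\bK^\bullet=\bK^{>0}$, and $\fM$ a totally ordered $\Lambda$-vector space. Let $\cF$ be a family of series from the rings $\bK\Lhp x^\Lambda\Rhp$, closed under truncation in each variable and under each $x_i\partial_{x_i}$. Let $X\subseteq\bK\Lhp\fM\Rhp$ be truncation closed. Then so is the smallest subfield that contains $X$ and is closed under evaluating members of $\cF$ at positive infinitesimals.
\end{thmA}

The second is the main theorem.

\begin{thmA}\label{thm:B}
Assume \textup{(H1)} and \textup{(H2)}. Let $\cF\subseteq\bS$ contain $\bK$ and $\fN$ and be closed under truncations, renormalized Hasse--Schmidt derivatives and monomial division. Under alternative \textup{(a)}, the following sets are truncation closed:
\begin{enumerate}
\item the closure of $\cF$ under $+$, $\cdot$ and substitutions;
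\item the closure of $\cF$ under $+$, $\cdot$, substitutions and implicit functions.
\end{enumerate}
Under alternative \textup{(b)} the same holds, provided that monomial division is added to the operations and, in \textup{(1)}, the series $1/(1+x)$ is added to the generators.
\end{thmA}

There is no such proviso in \cite{Fr}, where both closures are also asserted to be closed under monomial division. That assertion is trivially true when $\Lambda$ is a ring, since $\fN$ is then a group, but it fails for $\Lambda=\bN$. Under (b), both (1) and (2) fail if the proviso is omitted. We prove these two claims in Proposition~\ref{prop:counter}. Neither affects the o-minimal applications, in which $\Lambda$ is a field. Remarks~\ref{rmk:hyp} and \ref{rmk:field} account for the other differences from the statements in \cite{Fr}.

\subsection{Structure of the paper}

Section~\ref{sec:main} proves the two theorems. Subsection~\ref{ssec:seg} contains the counting identity. Subsections~\ref{ssec:exp} and \ref{ssec:der} recall the expansions of composites and roots, and the chain rule. Subsection~\ref{ssec:closure} states Proposition~\ref{prop:marking} and deduces the theorems, and Subsection~\ref{ssec:proof} proves that proposition. Section~\ref{sec:counter} contains the counterexamples and is not used in the proofs.

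\section{Truncations in families of power series}\label{sec:main}

\subsection{Noetherian sets and their segmentations}\label{ssec:seg}

By (H1) we have $\fn^\lambda<1$ for $\fn\in\fN^{<1}$ and $\lambda>0$, and $\fN^{\le\fm}=\fm\fN^{\le1}$ for $\fm\in\fN$. The latter implies that $\fm S$ is a segment whenever $S$ is. Intersections of segments are segments, and so are their preimages under order-preserving maps. Every segment is the difference of two nested final segments. Hence an additive group that contains the truncations of $f$ contains all its segments.

The following classical fact is already needed to define products and substitutions. We write $\langle B\rangle$ for the monoid generated by $B$.

\begin{fact}[Higman \cite{Hi}, Neumann \cite{Ne}]\label{fact}
Finite unions, finite Cartesian products and order-preserving images of Noetherian sets are Noetherian. A subset of a Noetherian set has finitely many maximal elements, and each of its elements lies below one of them. If $A\subseteq\fN$ and $B\subseteq\fN^{<1}$ are Noetherian, then so is $A\langle B\rangle$, and each monomial has only finitely many factorizations $\fa\fb_1\cdots\fb_n$ with $\fa\in A$ and $\fb_l\in B$.
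\end{fact}

\begin{lemma}\label{lem:cells}
Let $W\subseteq\fN$ be Noetherian and $U\subseteq\fN$ a final segment. There is a partition of $\fN$ into segments $C_1,\dots,C_r$ with the following property. For $\fu,\fv\in W$, whether $\fu\fv\in U$ does not change when $\fu$ is replaced by an element of $W$ in the same $C_j$.
\end{lemma}

\begin{proof}
The pairs in $W\times W$ with product outside $U$ have finitely many maximal elements $(\fu_l,\fv_l)$. So $\fu\fv\notin U$ if and only if $\fu\le\fu_l$ and $\fv\le\fv_l$ for some $l$. Classify the elements $\fu\in\fN$ by the set $\{l:\fu\le\fu_l\}$.
\end{proof}

Let $A$ and $B$ be as in Fact~\ref{fact}, and let $U$ be a final segment. Take $C_1,\dots,C_r$ from Lemma~\ref{lem:cells} for $W=(A\cup\{1\})\langle B\rangle$. A \emph{word} is a tuple $(\fa;\fb_1,\dots,\fb_n)$ with \emph{head} $\fa\in A$ and \emph{letters} $\fb_l\in B$. Its \emph{content} is the vector $m\in\bN^r$ in which $m_j$ counts the letters in $C_j$. We write $\one(\cdot)$ for the truth value, $1$ or $0$, of a statement.

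\begin{lemma}\label{lem:count}
There are integers $c_{i,J,\mu}$, for $i\le r$, $J\subseteq\{1,\dots,r\}$ and $\mu\in\bN^J$, almost all zero, such that every word with head in $C_i$ and content $m$ satisfies
\begin{equation}\label{eq:count}
\one(\fa\fb_1\cdots\fb_n\in U)=\sum_{J,\mu}c_{i,J,\mu}\,\one(m|_J=\mu).
\end{equation}
\end{lemma}

\begin{proof}
Fix $i$ and consider only words with head in $C_i$. Changing one factor at a time, we see from Lemma~\ref{lem:cells} that the left side depends only on the content. Call a content \emph{bad} if this value is $0$. Deleting letters increases the product, so a word whose content is above a bad one also has product outside $U$. There are finitely many minimal bad contents $m^1,\dots,m^s\in\bN^r$, and the left side equals
\[
\prod_{l\le s}\Big(1-\prod_{j\le r}\one(m_j\ge m^l_j)\Big).
\]
Substitute $\one(m_j\ge d)=1-\sum_{e<d}\one(m_j=e)$ and expand.
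\end{proof}

\subsection{Compositions and implicit functions}\label{ssec:exp}

Both operations are sums of products of words.

Let $g$ be allowed for $f$. Write $g_l=\fn_l(k_l+\varepsilon_l)$, using the powerable form if there is one, and $(\fn_l,k_l,\varepsilon_l)=(1,0,g_l)$ otherwise. In multi-index notation, with $0^0=1$,
\begin{equation}\label{eq:comp}
f(g)=\sum_{\fm,\alpha,n}f_{\fm,\alpha}\binom{\alpha}{n}k^{\alpha-n}\,\pi(\fm x^\alpha)\,\varepsilon^n,
\qquad\text{where }\pi(\fm x^\alpha)=\fm\fn^\alpha .
\end{equation}
The map $\pi$ preserves the order. In a nonzero term, $n$ determines the exponents $\alpha_l=n_l$ of the non-powerable entries. Once these are fixed, $\pi$ is strictly increasing and so has finite fibres on $\Supp f$. By Fact~\ref{fact}, the family in \eqref{eq:comp} therefore remains summable when each $\varepsilon^n$ is multiplied out.

Next let $f$ be regular in $y$, and let $k$ be the coefficient of the monomial $y$. Write
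\[
y-k^{-1}f=\sum e_{\fb,n}\,\fb\,y^n\qquad(e_{\fb,n}\in\bK,\ \fb\text{ free of }y).
\]
The nonzero terms have $\fb\le1$, and $\fb<1$ if $n\le1$. By a \emph{tree} we mean a finite plane rooted tree in which each vertex with $n$ children is labelled by some $\fb$ with $e_{\fb,n}\ne0$. The root of $f$ is
\begin{equation}\label{eq:tree}
g=\sum_{\text{trees}}\ \prod_{\text{vertices}}e_{\fb,n}\,\fb .
\end{equation}
Indeed, by Fact~\ref{fact} the monomials in this sum form a Noetherian set, and each comes from finitely many lists of labels $<1$. Such a list bounds the number of vertices with at most one child, and hence the size of the tree. So the sum exists. Splitting each tree at its top vertex gives $g=\sum e_{\fb,n}\fb g^n$, that is, $f(x,g)=0$. The root is unique because, for $h\prec1$, the difference $f(x,g)-f(x,h)$ is $g-h$ times a unit $k+\eta$ with $\eta\prec1$.

\subsection{Derivatives of \texorpdfstring{$\Lambda$}{Lambda}-power series}\label{ssec:der}

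Define $\bS'\supseteq\bS$ like $\bS$, with $\bK$ localized at $\bK^\bullet$ and with $\fN$ replaced by its group of fractions. Powerable series are units of $\bS'$. The derivatives $\HS^n$ act on $\bS'$ termwise, by $\fm x^\alpha\mapsto\binom{\alpha}{n}\fm x^{\alpha-n}$. Under (a) they preserve $\bS$.

Take a tuple $t$ of new indeterminates, one for each variable, and put
\[
\Delta f=\sum_n(\HS^nf)\,t^n\in\bS'[[t]].
\]
This is the Taylor expansion of $f(x+t)$. By Vandermonde's identity, $\Delta$ is a ring homomorphism.

If $g$ is allowed for $f$, put $(\HS^jf)(g)=\sum f_{\fm,\alpha}\binom{\alpha}{j}\fm g^{\alpha-j}\in\bS'$. Under (a) this is an ordinary substitution. In general, if $j'$ is $j$ with the entries at the classical variables of $f$ replaced by $0$, then $x^{j'}\HS^jf\in\bS$ and
\begin{equation}\label{eq:renorm}
(\HS^jf)(g)=g^{-j'}\cdot(x^{j'}\HS^jf)(g).
\end{equation}

\begin{lemma}[Chain rule]\label{lem:chain}
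$\Delta\big(f(g)\big)=\sum_j(\HS^jf)(g)\,(\Delta g-g)^j$.
\end{lemma}

\begin{proof}
Expanding $f$ into monomials, we need only check, for a single series $g$, that $\Delta(g^\alpha)=\sum_j\binom{\alpha}{j}g^{\alpha-j}(\Delta g-g)^j$. For $\alpha\in\bN$ this is the binomial theorem. For powerable $g$ it reads $\Delta(g^\alpha)=g^\alpha(\Delta g/g)^\alpha$. The binomial series obey
\[
(1+u)^\alpha(1+v)^\alpha=\big((1+u)(1+v)\big)^\alpha,\qquad\big((1+u)^\beta\big)^\alpha=(1+u)^{\alpha\beta}
\]
over $R\otimes\bQ$, hence over $R$. By the first law we may treat separately the factors of $g=k\fm\cdot\prod_ix_i^{\beta_i}\cdot(1+\eta)$, where $\fm\in\fM$ and $\eta\prec1$ lies in $\bS'$. For $k\fm$ the identity is trivial. For $x_i^{\beta_i}$ it is the second law with $u=t_i/x_i$. For $1+\eta$ it is the first law with $u=\eta$ and $v=(\Delta\eta-\eta)/(1+\eta)$.
\end{proof}

\subsection{Closure properties and main results}\label{ssec:closure}

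\begin{definition}
Let $z_1,z_2,\ldots\in\Var$ be variables that do not occur in the series under discussion. A \emph{marking} of $f$ is a finite sum $\sum_l\zeta_l\cdot(f|S_l)$, where the $S_l$ are disjoint segments covering $\Supp f$ and each $\zeta_l$ is $1$ or some $z_j$.

For a series $h$ that is classical in a tuple of variables $z$, we write $[z^\mu]h$ for the coefficient of $z^\mu$ in $h$, a series in the other variables. We call this operation \emph{coefficient extraction}.
\end{definition}

\begin{proposition}\label{prop:marking}
Let $U$ be a final segment of $\fN$.
\begin{enumerate}
\item $(fg)|U$ is a finite sum of products of a segment of $f$ and a segment of $g$.
\item If $g$ is allowed for $f$, then $f(g)|U$ is a $\bZ$-linear combination of series $[z^\mu]\big((f|S)(\tilde g)\big)$. Here $S$ is a segment and each $\tilde g_l$ is a marking of $g_l$. If $g_l$ is powerable, then so is $\tilde g_l$, with the same leading term.
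\item If $f$ is regular with root $g$, then $g|U$ is a $\bZ$-linear combination of series $[z^\mu]\tilde g$, where $\tilde g$ is the root of a regular marking of $f$.
\end{enumerate}
\end{proposition}

The proof is in Subsection~\ref{ssec:proof}. For a ring $\cG\subseteq\bS$, let $\cG^\circ$ be the set of its elements whose truncations all lie in $\cG$. By part (1), $\cG^\circ$ is a subring.

\begin{corollary}\label{cor:criterion}
Let $\cG$ be the closure of a set $\cF\supseteq\bK\cup\Var$ under $+$, $\cdot$ and substitutions, and possibly also under implicit functions or monomial division or both. If $\cF\subseteq\cG^\circ$ and $\cG$ is closed under coefficient extraction, then $\cG$ is truncation closed.
\end{corollary}

\begin{proof}
Segments and markings of elements of $\cG^\circ$ lie in $\cG$. By Proposition~\ref{prop:marking}, the ring $\cG^\circ$ is therefore closed under substitutions, and under implicit functions if $\cG$ is. It is closed under monomial division if $\cG$ is, because $\fm\cdot(f|U)=(\fm f)|\fm U$. Hence $\cG^\circ=\cG$.
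\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $\cG$ be the closure in question. Its generators lie in $\cG^\circ$, since the proper truncations of $1/(1+x)$ are polynomials. By Corollary~\ref{cor:criterion} it suffices to show that $\cG$ is closed under coefficient extraction.

Put $\cG'=\cG$ in case (a) and $\cG'=\fN^{-1}\cG$ in case (b). In both cases $\cG'$ is a ring and $\cG'\cap\bS=\cG$. We claim that the ring
\[
\cD=\{f\in\cG:\Delta f\in\cG'[[t]]\}
\]
is all of $\cG$. This is enough: if $f\in\cG$ is classical in $z$, then $\HS_z^\mu f\in\cG'\cap\bS=\cG$, and substituting $0$ for $z$ gives $[z^\mu]f$.

The ring $\cD$ contains $\cF$, because $x^n\HS^nf\in\cF$ for $f\in\cF$, and in case (a) we can divide by $x^n$ within $\cF$. In case (b), $\cD$ contains the extra generator $1/(1+x)$ of (1). It is then also closed under monomial division, since $\Delta(\fm^{-1})\in\cG'[[t]]$.

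Note that $1/(1+x)\in\cG$ in (2) as well, because $1/(1+x)-1$ is the root of $x+y+xy$. So in case (b), and also in (2),
\begin{equation}\label{eq:units}
\text{every }k+\varepsilon\in\cG\text{ with }k\in\bK^\times\text{ and }\varepsilon\prec1\text{ is a unit of }\cG.
\end{equation}

\emph{Substitutions.} Let $f\in\cD$, and let $g$ be an allowed tuple from $\cG$. Then every $(\HS^jf)(g)$ lies in $\cG'$. In case (a) this holds because $\HS^jf\in\cG$. In case (b) use \eqref{eq:renorm}: we have $x^{j'}\HS^jf\in\cG'\cap\bS=\cG$, and powerable elements of $\cG$ are units of $\cG'$ by monomial division and \eqref{eq:units}. By Lemma~\ref{lem:chain}, $\cD$ is closed under substitutions.

\emph{Implicit functions.} In (2), let $g\in\cG$ be the root of $f\in\cD$. Apply Lemma~\ref{lem:chain} to $f(x,g)=0$ and take the coefficient of $t^n$, where $n\neq0$. This expresses $(\partial_yf)(x,g)\cdot\HS^ng$ as a polynomial over $\cG'$ in derivatives of $g$ of lower total order. The factor $(\partial_yf)(x,g)$ is a unit of $\cG$ by \eqref{eq:units}. Induction on the total order gives $g\in\cD$.

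Thus $\cD$ contains the generators and is closed under the operations, so $\cD=\cG$.
\end{proof}

\begin{remark}[The hypotheses on $\cF$]\label{rmk:hyp}
The proof uses only that the truncations of the generators lie in $\cG$ and that their derivatives lie in $\cG'$. So the series $(k+x)^\lambda$, which are among the generators in \cite{Fr}, may be included or left out. For the same reason, closure of $\cF$ under monomial division is unnecessary when $\Lambda$ is a ring.

In \cite{Fr}, division in $\cF$ is required only for quotients with support $\le1$. This suffices in case (a). Cut $x^n\HS^nf$ into finitely many segments, each with a largest monomial $x^n\fm$. Divide each segment by that monomial, multiply by $\fm$, and add. If any two monomials have a common upper bound, there is no need to cut: take for $\fm$ an upper bound of $\Supp\HS^nf$. Otherwise the segments must belong to $\cF$, as they do when $\cF$ is an additive group. This is a tacit assumption in \cite{Fr}, where the proof begins by taking $\cF$ to be an algebra.
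\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Call the subfield $\bE$. It does not change if we add to $\cF$ the one-variable series in $\bQ(x)\cap\bQ[[x]]$ and take $\bQ$-linear spans in each tuple of variables. Then $\cF$ is closed under $x^j\HS^j=\prod_i\binom{x_i\partial_{x_i}}{j_i}$. Taking a tail in each variable in turn shows that $\cF$ is closed under $f\mapsto f|\fN^{\le x^\alpha}$. It is therefore closed under truncations and segments: to obtain $f|U$, successively remove the parts below the maximal elements of $\Supp f\setminus U$.

The ring $\bE^\circ$ contains $X$. Let $f\in\cF$, and let $g$ be a tuple of positive infinitesimals of $\bE^\circ$. A tuple $\tilde g$ as in Proposition~\ref{prop:marking}(2) has the form $h+d$, where the $h_l$ are positive infinitesimals of $\bE$ and the $d_l$ are linear forms in $z$ over $\bE$. From $\tilde g^\alpha=h^\alpha(1+d/h)^\alpha$ we get
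\[
(f|S)(\tilde g)=\sum_j\big(x^j\HS^j(f|S)\big)(h)\,(d/h)^j\in\bE[[z]].
\]
Hence $f(g)\in\bE^\circ$.

Finally, write a nonzero element of $\bE^\circ$ as $k\fn(1\pm\varepsilon)$ with $\varepsilon\ge0$ infinitesimal. Then $k\fn\in\bE$, so $(k\fn)^{-1}$ and $\varepsilon$ lie in $\bE^\circ$. So does $1/(1\pm\varepsilon)$, by the previous paragraph. Thus $\bE^\circ$ is a field closed under $\cF$, and $\bE^\circ=\bE$.
\end{proof}

\begin{remark}\label{rmk:field}
In \cite{Fr}, Theorem~\ref{thm:A} is worded for the generated ring and applied to fields. Inverses are in fact needed. For $\Lambda=\bQ$, $\cF=\bQ x^{1/2}$ and $X=\bK[\fM]$, the generated ring is integral over $\bK[\fM]$. If $\fb<\fa^n<1$ for all $n\ge1$, then $\sqrt{\fa+\fa^2+\fb}$ has the segment $\fb/(2\sqrt{\fa+\fa^2})$. This is not integral, because $1+\fa$ is not a unit of $\bK[\fM]$.
\end{remark}

\subsection{Markings and the main proof}\label{ssec:proof}

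\begin{proof}[Proof of Proposition~\ref{prop:marking}]
For (1), apply Lemma~\ref{lem:cells} to $W=\Supp f\cup\Supp g$. The support of each product $(f|C_i)(g|C_j)$ is then contained in $U$ or disjoint from it.

For (2) and (3), consider a series $h$ given as the sum of a summable family, each term of which is a scalar times the product of a specified word over $A$ and $B$. Take $C_j$ and $c_{i,J,\mu}$ as in Lemma~\ref{lem:count}. Given $J$, put $\zeta_j=z_j$ for $j\in J$ and $\zeta_j=1$ otherwise. Form $h_{i,J}$ by keeping the terms with head in $C_i$ and multiplying every letter in $C_j$ by $\zeta_j$. A term of content $m$ acquires the factor $\prod_{j\in J}z_j^{m_j}$. So \eqref{eq:count}, applied term by term, gives
\[
h|U=\sum_{i,J,\mu}c_{i,J,\mu}\,[z^\mu]\,h_{i,J}.
\]
It remains to identify $h_{i,J}$.

In (2), let $h=f(g)$ be given by \eqref{eq:comp} with each $\varepsilon^n$ multiplied out. Here $A=\pi(\Supp f)$ and $B=\bigcup_l\Supp\varepsilon_l$. The same expansion shows that
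\[
h_{i,J}=(f|\pi^{-1}C_i)(\tilde g),\qquad\text{where }
\tilde g_l=k_l\fn_l+\sum_j\zeta_j\,\fn_l\cdot(\varepsilon_l|C_j).
\]
The set $\pi^{-1}C_i$ is a segment. The series $k_l\fn_l$ and $\fn_l\cdot(\varepsilon_l|C_j)$ are the segments of $g_l$ on $\{\fn_l\}$ and on $\fn_l(C_j\cap\fN^{<1})$. So $\tilde g_l$ is a marking of the required kind.

In (3), let $h=g$ be given by \eqref{eq:tree}. Take $A=\{1\}$, let $B$ be the set of labels $<1$, and let the letters of a tree be its labels $<1$. Obtain $\tilde f$ from $f$ by multiplying each monomial $\fb y^n$ with $\fb\in C_j\cap\fN^{<1}$ by $\zeta_j$. This is a marking, because $\fb y^n\mapsto\fb$ preserves the order. It is regular, with the same $k$. Its trees are those of $f$ with their letters marked. So by \eqref{eq:tree} its root is $h_{i,J}$, where $1\in C_i$; for the other $i$ we have $h_{i,J}=0$.
\end{proof}

\section{The role of monomial division}\label{sec:counter}

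Jones, Kirby, Le Gal and Servi \cite{JKLS} showed that, for holomorphic germs, monomial division cannot in general be obtained from composition, differentiation and implicit functions. A similar obstruction occurs here. We detect it by differentiating with respect to the coefficients of a generic series.

Let $\bK=\bQ(a_0,a_1,\dots)$ with algebraically independent $a_m$, and let $\bK^\bullet$ and $\fM$ be trivial. Let $\Lambda$ be $\bN$ or $\Lambda_1=\{0\}\cup\bQ^{\ge1}$, and order $R=\Lambda-\Lambda$ by taking $\Lambda$ as its positive cone. Then (H1) and (H2)(b) hold.

For a single variable $x$ put $\varphi(x)=\sum_ma_mx^m$. Let $V$ be the $\bK[x,x^{-1}]$-span of the derivatives $\varphi^{(n)}$, $n\in\bN$, and the series $(1+x)^q$, $q\in\bQ$. Set
\[
\cF=\{\fm\,v(y):\fm\in\fN,\ v\in V\cap\bK[[x]],\ y\in\Var\}.
\]
The space $V$ contains the polynomials and is stable under differentiation and division by $x$. So $\cF$ is closed under segments, renormalized derivatives and monomial division. It contains $\bK$, $\fN$ and all $(1+y)^\lambda$, and thus meets every hypothesis of \cite[Thm.~B]{Fr}.

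\begin{proposition}\label{prop:counter}
Let $\cG$ be the closure of $\cF$ under $+$, $\cdot$ and substitutions, with or without implicit functions.
\begin{enumerate}
\item If $\Lambda=\Lambda_1$, then $\cG$ is not truncation closed.
\item If $\Lambda=\bN$, then $\cG$ is not closed under monomial division.
\end{enumerate}
\end{proposition}

\begin{proof}
The closure for $\bN$ is contained in the closure for $\Lambda_1$, so we take $\bS$ with exponents in $\Lambda_1$. Let $P$ be the ring of ordinary power series over $\bK$ in finitely many variables. Let $Q\supseteq P$ be the ring of Puiseux series, whose exponents are nonnegative rationals with bounded denominator. Let $\cO$ be the integral closure of $Q$ in an algebraic closure $\Omega$ of its fraction field. Since $\cO$ is integral over $P$, every homomorphism into $\cO$ from a ring between $P$ and $\cO$ extends to an endomorphism of $\cO$.

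Identify sequences that agree for large $m$. Let $M$ be the $\cO$-module generated by the sequences $(m^jb^{m-d})_m$ with $b\in\cO$ and $j,d\in\bN$. It is stable under endomorphisms of $\cO$. The sequences $(m^jb^m)_m$ with $b\ne0$ are linearly independent over $\Omega$, so
\begin{equation}\label{eq:test}
\text{the coefficient of }(m^jb^m)_m\text{ in any element of }M\text{ lies in }\cO[1/b].
\end{equation}
Let $\delta_m=\partial/\partial a_m$ act on series coefficientwise, and consider the ring
\[
\cC=\{f\in\bS\cap Q:(\delta_mf)_m\in M\}.
\]

We show that $\cG\subseteq\cC$. First, $\cF\subseteq\cC$, because $\delta_m\varphi^{(n)}=n!\binom{m}{n}x^{m-n}$ and each element of $\bK$ is killed by almost all $\delta_m$.

Next let $f\in\cC$, and let $g$ be an allowed tuple from $\bS\cap Q$. Substituting $g$ makes sense in any Puiseux series that is classical in those $x_i$ for which $g_i$ is not powerable. This gives a homomorphism into $Q$, which extends to an endomorphism $\sigma$ of $\cO$. The nonzero exponents of $f$ are rationals $\ge1$, so $\partial_{x_i}f\in Q$. Termwise differentiation gives
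\[
\delta_m\big(f(g)\big)=\sigma(\delta_mf)+\sum_i\sigma(\partial_{x_i}f)\,\delta_mg_i .
\]
Hence $\cC$ is closed under substitutions. If $g$ is the root of a regular $f\in\cC$, then $g\in Q$ by \eqref{eq:tree}. The same formula, for the tuple $(x,g)$, gives $\sigma(\partial_yf)\,\delta_mg=-\sigma(\delta_mf)$. As $\sigma(\partial_yf)$ is a unit of $Q$, we get $g\in\cC$. So $\cG\subseteq\cC$.

Now let $x,y,w$ be distinct variables. Let $\rho$ be an endomorphism of $\cO$ extending the substitution $x\mapsto0$ on $P$. Note that $\rho(x^{1/2})=0$.

(1) Put $b=y+x^{3/2}$ and $c=y-x^{3/2}$. The series $F(x,y)=\varphi(b)+\varphi(c)$ lies in $\cG$. The odd powers of $x^{3/2}$ cancel, so $x$ is classical in $F$, and therefore $F(x+w,y)\in\cG$. The part of degree $2$ in $w$ is the segment $h=\frac12w^2\partial_x^2F$. From $\delta_mF=b^m+c^m$ we get
\[
\delta_mh=\tfrac38\,w^2x^{-1/2}\,m\,(b^{m-1}-c^{m-1})+\tfrac98\,w^2x\,m(m-1)\,(b^{m-2}+c^{m-2}).
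\]
The second summand is in $M$. If $h$ were in $\cG$, then \eqref{eq:test} applied to the first summand would give $w^2b^d\in x^{1/2}\cO$ for some $d$. Applying $\rho$ yields $w^2y^d=0$, which is false.

(2) The series $\varphi(y+x)-\varphi(y)\in\cG$ equals $xu$ with $u\in P$, and
\[
\delta_mu=\big((y+x)^m-y^m\big)/x.
\]
If $u$ were in $\cG$, then \eqref{eq:test} would give $y^d\in x\cO$ for some $d$. Applying $\rho$ yields $y^d=0$, which is false.
\end{proof}

\end{document}
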